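\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ftang}{\F_{\rm tang}}
\newcommand{\Tb}{\overline T}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\title{Tangential foliations and Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loray, Pereira and Touzet showed that the transverse structure of a codimension one foliation can be read from the way rational curves deform along its leaves, as soon as these deformations are not algebraic. We give a short proof of their theorem, in which the structure appears as a coefficient of one linear differential operator. We also recover their description of degree three foliations on $\PP^3$.
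\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Cerveau and Lins Neto classified the codimension one foliations of degree two on $\PP^n$, $n\ge3$, in \cite{CL96}. They later proved that in degree three such a foliation is transversely affine or comes from a surface \cite{CL13}. Loray, Pereira and Touzet \cite{LPT20} sharpened this on $\PP^3$, and their result underlies the classification in \cite{CLP}.

\begin{THM}[\cite{LPT20}]\label{A}
Every codimension one foliation $\F$ of degree three on $\PP^3$ has at least one of the following properties.
\begin{enumerate}
\item Some closed rational $1$-form without divisorial zeros defines $\F$.
\item It contains a foliation by algebraic curves of degree one.
\item It comes from a degree three foliation on $\PP^2$ by a linear projection.
\item It has a rational first integral.
\end{enumerate}
\end{THM}

This is an application of the main theorem of \cite{LPT20}, Theorem \ref{B} below. Our purpose is to give a simpler proof of Theorem \ref{B} and of its applications.

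\subsection{Tangential foliations}\label{S:setting}
Let $\F$ be a codimension one foliation on a uniruled complex projective manifold $X$, and let $M$ be an irreducible component of $\Mor(\PP^1,X)$ containing a free morphism. The deformations of $f\in M$ that keep each point $f(z)$ in its own leaf form the leaves of a foliation $\Ftang$ on $M$, the tangential foliation. Put
\[
\delta=\dim\overline L-\dim L,
\]
where $L$ is a very general leaf of $\Ftang$ and $\overline L$ is its Zariski closure.

Throughout, \emph{the general curve of $M$ is not everywhere tangent to $\F$}. This assumption is implicit in Theorems B and C of \cite{LPT20}: it is a hypothesis of \cite[Theorem 4.1]{LPT20}, on which their proofs rest, and both fail without it (Remark \ref{R:tangent}).

\begin{THM}[\cite{LPT20}]\label{B}
One always has $\delta\le3$. When $\delta>0$, the foliation $\F$ is
\begin{enumerate}
\item transversely projective and not transversely affine exactly when $\delta=3$;
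\item transversely affine and not virtually transversely Euclidean exactly when $\delta=2$;
\item virtually transversely Euclidean exactly when $\delta=1$.
\end{enumerate}
\end{THM}

The only earlier proof we know, that of \cite{LPT20}, has three stages. It first takes from \cite[Theorem 6.5]{LPT18} a transverse structure on each $\overline L\times\PP^1$. It then extends these structures to $M\times\PP^1$, using a case analysis of Godbillon--Vey sequences and the global structure theorem for transversely affine foliations \cite{CP,LPT16}. Finally, it obtains the converse implications from a study of Riccati foliations.

We use none of these results. The vector fields tangent to the varieties $\overline L$ give a $\delta$-dimensional space of rational functions of $z\in\PP^1$. This space is the kernel of a Wronskian operator
\[
P=\partial_z^{\delta}+c_1\partial_z^{\delta-1}+c_2\partial_z^{\delta-2}+\cdots .
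\]
One commutation relation shows that $c_1$ gives a transverse affine structure if $\delta\ne3$, and that $c_2$ gives a transverse projective structure if $\delta=3$. Both live on all of $M\times\PP^1$ from the start. Conversely, a transverse structure imposes on the same space a linear differential equation of order $1$, $2$ or $3$, and so bounds $\delta$.

All of this is formal algebra. Only the passage from ``affine'' to ``virtually Euclidean'' when $\delta=1$ needs more, namely a fact about periods. We prove it from the Riemann bilinear relations and the regularity of the Gauss--Manin connection. The latter is also one of the inputs of \cite{CP}.

\subsection{Simply connected manifolds}
The Wronskian vanishes where the curves cross an invariant hypersurface. This yields the remaining theorem of the introduction of \cite{LPT20}.

\begin{THM}[\cite{LPT20}]\label{C}
Suppose that $X$ is simply connected and $\delta>0$. Suppose also that a general $f\in M$ meets each $\F$-invariant algebraic hypersurface, and does so transversely. Then some closed rational $1$-form without divisorial zeros defines $\F$.
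\end{THM}

\subsection{Related work}
The tangential foliation, and the use of Zariski density of its leaves, come from \cite[Section 6]{LPT18}. Section \ref{S:structures} reproves, in a convenient form, known facts about Godbillon--Vey sequences and their descent, which go back to Singer and Casale \cite{Si,Ca,CLLPT}. That the leading coefficients of a linear differential equation define affine and projective structures is classical \cite{Wi}. In web geometry, Fazoli and Pereira \cite{FP} recently extracted a transverse affine structure from a transverse differential equation. Lemma \ref{L:finite} is a special case of a theorem of Deligne. The deduction of Theorem \ref{A} from Theorem \ref{C} follows \cite{LPT20}.

\subsection{Structure of the paper}
Section \ref{S:structures} translates transverse structures into linear equations, and Section \ref{S:periods} treats periods. Theorems \ref{B} and \ref{C} are proved in Section \ref{S:tangential}, and Theorem \ref{A} in Section \ref{S:three}. The proofs of Theorems \ref{A} and \ref{C} do not use Section \ref{S:periods}.

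\section{Transverse structures as linear equations}\label{S:structures}

\subsection{Definitions}
Let $\F$ be the foliation defined by an integrable rational $1$-form $\omega$ on a variety $X$. All forms and functions in this section are rational. We say that $\F$ has a \emph{structure of order} $r$ if $d\omega=\omega\wedge\omega_1$ for a $1$-form $\omega_1$ such that
\begin{itemize}
\item for $r=1$: $\omega_1=dg/(ng)$ for some function $g\neq0$ and some integer $n\ge1$;
\item for $r=2$: $d\omega_1=0$;
\item for $r=3$: $d\omega_1=\omega\wedge\omega_2$ and $d\omega_2=\omega_1\wedge\omega_2$ for some $1$-form $\omega_2$.
\end{itemize}
The foliation is then called \emph{virtually transversely Euclidean}, \emph{transversely affine} or \emph{transversely projective}, respectively. On a projective manifold, the first condition says that $\omega_1$ is closed and logarithmic with periods in $2\pi i\mathbb Q$, which is the definition in \cite{LPT20}. Each condition implies the next. None depends on the choice of $\omega$, because $(\omega,\omega_1,\omega_2)$ can be replaced by $(h\omega,\omega_1-dh/h,\omega_2/h)$.

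\subsection{Three equations}
Choose a rational vector field $\partial$ with $\omega(\partial)=1$, and denote the Lie derivative along $\partial$ by a prime. Contracting $\omega\wedge d\omega=0$ with $\partial$, and then taking Lie derivatives, we get
\[
d\omega=\omega\wedge\omega',\qquad d\omega'=\omega\wedge\omega'',\qquad
d\omega''=\omega\wedge\omega'''+\omega'\wedge\omega''.
\]
Consider the following equations for a function $u$:
\begin{align}
du&=u'\omega+nu\,\omega' \qquad(u\ne0,\ n\text{ some positive integer}),\tag{$E_1$}\\
du&=u'\omega+u\,\omega'+\omega'',\tag{$E_2$}\\
du&=u'\omega+2u\,\omega'+\omega'''.\tag{$E_3$}
\end{align}
Since $\omega',\omega'',\omega'''$ vanish on $\partial$, each equation holds as soon as it holds modulo $\omega$.

\begin{lemma}\label{L:equations}
The foliation $\F$ has a structure of order $r$ if and only if $(E_r)$ has a rational solution.
\end{lemma}

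\begin{proof}
The forms satisfying $d\omega=\omega\wedge\omega_1$ are $\omega_1=\omega'+p\,\omega$, with $p$ any function. One of them equals $du/(nu)$ if and only if $u$ solves $(E_1)$. Next,
\[
d\omega_1=\omega\wedge(\omega''+p\,\omega'-dp),
\]
so $\omega_1$ is closed if and only if $p$ solves $(E_2)$. Finally, the forms satisfying $d\omega_1=\omega\wedge\omega_2$ are $\omega_2=\omega''+p\,\omega'-dp+(u+p^2/2)\,\omega$, with $u$ any function. Expanding gives
\[
d\omega_2-\omega_1\wedge\omega_2=\omega\wedge(\omega'''+2u\,\omega'-du),
\]
which vanishes if and only if $u$ solves $(E_3)$.
\end{proof}

\subsection{Descent}

\begin{lemma}\label{L:descent}
Let $\varphi:Y\dashrightarrow X$ be a dominant rational map. Then $\F$ has a structure of order $r$ if and only if $\varphi^*\F$ has one.
\end{lemma}

\begin{proof}
Structures pull back. For the converse, extend $\partial$ to a derivation of $\C(Y)$, and let $u\in\C(Y)$ solve $(E_r)$ for $\varphi^*\omega$. Then $du$ is a linear combination of forms coming from $X$, so $u$ is algebraic over $\C(X)$. Derivations extend uniquely to algebraic extensions, so the conjugates of $u$ are also solutions. If $r=2$ or $3$, their mean is a solution in $\C(X)$. If $r=1$, their product is one, with $n$ replaced by a multiple.
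\end{proof}

\section{Periods in families}\label{S:periods}

The next result is needed only when $\delta=1$.

\begin{prop}\label{P:periods}
Let $\pi:Y\dashrightarrow B$ be a dominant rational map with irreducible general fiber. Let $\beta$ be a closed rational $1$-form on $B$, and let $\eta$ be a rational $1$-form on $Y$ with $d\eta=\eta\wedge\pi^*\beta$. Then either $\eta$ has a rational primitive on the general fiber, or $\beta=dg/(ng)$ for some $g\in\C(B)^*$ and some integer $n\ge1$.
\end{prop}

We begin with a special case of \cite[Corollaire 4.2.8]{De71}. The use of Kronecker's theorem in the proof is Deligne's, and the final estimate is the usual one for parabolic Riemann surfaces.

\begin{lemma}\label{L:finite}
Let $Y\to B$ be a smooth projective morphism with connected fibers over a smooth variety. If $\pi_1(B,b)$ acts on a nonzero class $\xi\in H^1(Y_b,\C)$ through a character $\chi$, then $\chi$ has finite order.
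\end{lemma}

\begin{proof}
It suffices to show that $|\chi|=1$ for every such pair $(\xi,\chi)$. Indeed, the values of $\chi$ are eigenvalues of integer matrices. Applying automorphisms of $\C$ to $\xi$ then shows that all their conjugates have modulus one. By Kronecker's theorem they are roots of unity, and $\pi_1(B,b)$ is finitely generated.

Suppose that $|\chi|\neq1$. The polarization $Q$ of $H^1$ is invariant under monodromy, so $Q(\xi,\bar\xi)=0$. Hence $\xi=\sum\xi_je_j$, where the $e_j$ span a real Lagrangian subspace. Complete them to a real symplectic basis with $Q(e_j^*,e_j)=1$, and transport it over the universal cover $\widetilde B$. By the Riemann bilinear relations, $H^{1,0}$ has a basis $\phi=e^*+\tau e$, where $\tau$ is a holomorphic symmetric matrix, $A=\operatorname{Im}\tau$ is positive definite, and $iQ(\phi_j,\bar\phi_l)=2A_{jl}$. From $e=A^{-1}(\phi-\bar\phi)/2i$, and then from the Cauchy--Schwarz inequality, we get
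\[
N:=2i\,Q\big(\xi^{1,0},\overline{\xi^{1,0}}\big)=\xi^{t}A^{-1}\bar\xi,
\qquad
\frac1N=\min_{x^t\xi=1}x^tA\bar x .
\]
Each function $x^tA\bar x$ is pluriharmonic, so $1/N$ is superharmonic on every holomorphic curve. For $\psi=\log N$ this reads $|\nabla\psi|^2\le\Delta\psi$.

A deck transformation $\gamma$ multiplies $N$ by $|\chi(\gamma)|^{\pm2}$, so $d\psi$ is defined on $B$. Let $C\subset B$ be a smooth locally closed algebraic curve, and let $\rho$ be a smooth real function with compact support on $C$. Then
\[
\int_C\rho^2|\nabla\psi|^2\le\int_C\rho^2\Delta\psi=-2\int_C\rho\,\nabla\rho\cdot\nabla\psi,
\quad\text{so}\quad
\int_C\rho^2|\nabla\psi|^2\le4\int_C|\nabla\rho|^2 .
\]
The curve $C$ is a compact Riemann surface with finitely many punctures. With logarithmic cut-offs at the punctures, we can take $\rho=1$ on any given compact set and make the last integral arbitrarily small. So $d\psi$ vanishes on every $C$. Thus $N$ is constant and $|\chi|=1$, a contradiction.
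\end{proof}

\subsection{Proof of Proposition \ref{P:periods}}
Resolve singularities and shrink $B$. We may then assume that $B$ is smooth, $\beta$ is regular, $\pi$ is smooth and projective, and $\eta$ is regular on the complement $U$ of a relative simple normal crossing divisor. In particular $U\to B$ is a topological fiber bundle.

Let $\lambda=\exp\int\beta$, a multivalued function on $B$. The form $\lambda\eta$ is closed. Its class $\xi\in H^1(U_b,\C)$ is therefore locally constant in $b$, and has the same monodromy character $\chi$ as $\lambda$. If $\xi=0$, a primitive of $\eta$ on $U_b$ is single-valued and meromorphic on $Y_b$, hence rational.

Suppose that $\xi\ne0$. If $\xi$ has a nonzero residue, then $\chi$ has finite order, because monodromy permutes the components of $Y_b\setminus U_b$. Otherwise $\xi$ lies in $H^1(Y_b,\C)\subset H^1(U_b,\C)$, and $\chi$ has finite order by Lemma \ref{L:finite}. In both cases some power $\lambda^n$ is single-valued.

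The regularity theorem \cite[Th\'eor\`eme II.7.9]{De70} implies that the periods of an algebraic $1$-form on $U$, closed on the fibers, have moderate growth at the boundary of $B$. A nonzero period of $\eta$ is a constant multiple of $1/\lambda$. So $\lambda^{-n}$ is rational, and we take $g=\lambda^n$. \qed

\section{The tangential foliation and its Wronskian}\label{S:tangential}

\subsection{Tangential foliation}
We return to the setting of Section \ref{S:setting}. The evaluation map $\ev:M\times\PP^1\to X$ is dominant. A general $f\in M$ avoids any given subvariety of codimension two, and is a smooth point of $M$ with tangent space $H^0(\PP^1,f^*T_X)$; see \cite[Section II.3]{Ko}. By definition, the tangent space of $\Ftang$ at $f$ is $H^0(\PP^1,f^*T_\F)$.

Let $K=\C(M)$, let $z$ be a coordinate on $\PP^1$, and let $\partial=\partial/\partial z$. By our standing assumption, $\G=\ev^*\F$ is defined by a unique rational $1$-form $\omega$ with $\omega(\partial)=1$. A rational vector field $v\in\Der K$ on $M$ acts on $K(z)$ with $v(z)=0$, and commutes with $\partial$. Define a function and an operator on $K(z)$ by
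\[
a_v=\omega(v)\in K(z),\qquad D_v=v-a_v\partial+a_v' .
\]
Both are $K$-linear in $v$. Note that $\omega^{(j)}(v)=a_v^{(j)}$. Evaluating $d\omega=\omega\wedge\omega'$ on $v,w\in\Der K$ gives
\begin{equation}\label{E:int}
D_v(a_w)=a_{[v,w]}+w(a_v).
\end{equation}

The vector fields tangent to $\Ftang$ form the space $T=\{v : a_v=0\}$. Let $k\subset K$ be the subfield killed by $T$, and let $\Tb\supset T$ be the space of vector fields that kill $k$. The field $k$ is algebraically closed in $K$, so it defines a rational map $M\dashrightarrow B$ with irreducible general fiber. By \cite[Theorem 1.4]{Bo}, which applies to any algebraic foliation, a very general leaf is Zariski dense in its fiber. Therefore
\[
V=\{a_w : w\in\Tb\}\subset K(z)
\]
is a $K$-vector space of dimension $\dim_K\Tb/T=\delta$. By looking at Laurent coefficients at $z=0$, we see that
\begin{equation}\label{E:dense}
\text{every element of $K(z)$ killed by $T$ is killed by $\Tb$.}
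\end{equation}

\subsection{A transverse structure bounds $\delta$}
For $\G$, the equations of Section \ref{S:structures} say that, for every $v\in\Der K$ and with $a=a_v$,
\begin{align}
v(u)&=u'a+nu\,a',\tag{$E_1$}\\
v(u)&=u'a+u\,a'+a'',\tag{$E_2$}\\
v(u)&=u'a+2u\,a'+a'''.\tag{$E_3$}
\end{align}

\begin{prop}\label{P:bound}
If $u\in K(z)$ solves $(E_r)$, then the right-hand side of $(E_r)$ vanishes for all $a\in V$. In particular $\delta\le r$.
\end{prop}

\begin{proof}
Taking $v\in T$ shows that $T$ kills $u$. By \eqref{E:dense} so does $\Tb$, which is the first claim. Thus $V$ consists of solutions of a linear differential equation of order $r$ over $K(z)$, whose field of constants is $K$.
\end{proof}

\subsection{The Wronskian operator}
Assume that $\delta>0$. Let $b_1,\dots,b_\delta$ be a basis of $V$, and let $W=\operatorname{Wr}(b_1,\dots,b_\delta)\ne0$ be its Wronskian with respect to $z$. The formula $Py=\operatorname{Wr}(b_1,\dots,b_\delta,y)/W$ defines an operator
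\[
P=\partial^\delta+c_1\partial^{\delta-1}+\dots+c_\delta,\qquad c_j\in K(z),\quad c_1=-W'/W,
\]
whose kernel in $K(z)$ is $V$. An element of $K(z)[\partial]$ of order less than $\delta$ that kills $V$ is zero.

\begin{lemma}\label{L:key}
The operator $P$ commutes with $\Tb$, and $D_v(V)\subset V$ for every $v\in\Der K$.
\end{lemma}

\begin{proof}
The vector fields $v$ with $v(k)\subset k$ span $\Der K$ over $K$: take the partial derivatives for a transcendence basis of $K$ containing one of $k$. So we consider only such $v$. They include all of $\Tb$, and they satisfy $[v,\Tb]\subset\Tb$. For $t\in T$ we have $D_t=t$, and \eqref{E:int} gives
\begin{equation}\label{E:t}
t(a_v)=a_{[t,v]}\in V .
\end{equation}

In particular $t(V)\subset V$. The operator $[t,P]=\sum t(c_j)\partial^{\delta-j}$ thus kills $V$, and is zero. By \eqref{E:dense}, $\Tb$ kills the $c_j$, so it commutes with $P$.

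By \eqref{E:t} again, $t(Pa_v)=P(t(a_v))=0$ for all $t\in T$. For $w\in\Tb$, it follows from \eqref{E:dense} that $P(w(a_v))=w(Pa_v)=0$, that is, $w(a_v)\in V$. Now \eqref{E:int} gives $D_v(a_w)\in V$.
\end{proof}

\begin{prop}\label{P:coeff}
For every $v\in\Der K$, with $a=a_v$, we have
\begin{align}
v(c_1)&=c_1'a+c_1a'+\tfrac12\delta(3-\delta)\,a'',\label{E:c1}\\
v(c_2)&=c_2'a+2c_2a'+c_1a''+2a'''\qquad\text{if }\delta=3.\label{E:c2}
\end{align}
\end{prop}

\begin{proof}
For $c\in K(z)$, the Leibniz rule gives
\[
[c\,\partial^m,D_v]=\big(c'a-mca'-v(c)\big)\partial^m
+c\sum_{j=1}^m\left(\binom mj-\binom m{j+1}\right)a^{(j+1)}\partial^{m-j}.
\]
Hence $[P,D_v]+\delta a'P$ lies in $K(z)[\partial]$ and has order less than $\delta$. It kills $V$ by Lemma \ref{L:key}, so it is zero. The vanishing of its coefficient of $\partial^{\delta-1}$ is \eqref{E:c1}. When $\delta=3$, the vanishing of its coefficient of $\partial$ is \eqref{E:c2}.
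\end{proof}

\subsection{Synthesis (Proof of Theorem \ref{B})}\label{S:synthesis}
Let $\delta>0$. The theorem says that $\delta$ is the least order of a structure for $\F$. By Lemma \ref{L:descent} we may replace $\F$ by $\G$. By Lemma \ref{L:equations} and Proposition \ref{P:bound}, no structure has order less than $\delta$. It remains to show that $\delta\le3$ and that $\G$ has a structure of order $\delta$.

\smallskip
\emph{Suppose that $\delta\neq3$.} By \eqref{E:c1}, the function $2c_1/(\delta(3-\delta))$ solves $(E_2)$. So $\G$ is transversely affine, and $\delta\le2$ by Proposition \ref{P:bound}. This proves that $\delta\le3$ always, and settles the case $\delta=2$.

\smallskip
\emph{Suppose that $\delta=3$.} If $c_1$ were nonzero it would solve $(E_1)$ by \eqref{E:c1}, which would force $\delta\le1$. So $c_1=0$, and $c_2/2$ solves $(E_3)$ by \eqref{E:c2}.

\smallskip
\emph{Suppose that $\delta=1$.} Write $V=Kb$, where the first nonzero Laurent coefficient of $b$ at $z=0$ is $1$. Every $w\in\Tb$ commutes with $P$, so $w(b)\in Kb$, and the normalization gives $w(b)=0$. Put
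\[
\eta=\frac{\omega}{b},\qquad \beta=\omega'+c_1\omega+\frac{db}{b}.
\]
Then $d\eta=\eta\wedge\beta$, and $\beta$ is closed because $c_1$ solves $(E_2)$. Moreover $\beta(\partial)=Pb/b=0$, and $\beta(w)=Pa_w=0$ for $w\in\Tb$. So $\beta$ is a closed form vanishing on the fibers of $M\times\PP^1\dashrightarrow B$. As the general fiber is irreducible, $\beta$ comes from $B$.

A very general fiber is $\overline L\times\PP^1$. A rational primitive of $\eta$ on it would be constant on $L\times\{z\}$ for general $z$, hence on $\overline L\times\{z\}$. This is impossible, since $\eta(w)=1$ for any $w\in\Tb$ with $a_w=b$. By Proposition \ref{P:periods} we get $\beta=dg/(ng)$, so $\G$ has a structure of order $1$. \qed

\subsection{Zeros of the Wronskian (Proof of Theorem \ref{C})}\label{S:C}
Let $H$ be an irreducible invariant hypersurface. A general $f$ crosses $H$ transversely at a general point $f(\zeta)$ of $H$, where $\zeta$ is an algebraic function on $M$. We claim that $W$ vanishes at $z=\zeta$.

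By transversality, $\omega$ is regular at the general point of the hypersurface $\{z=\zeta\}$. This hypersurface is $\G$-invariant, so $v(\zeta)=-a_v(\zeta)$ for all $v\in\Der K$. Thus $T$ kills $\zeta$, and with it the coefficients of its minimal polynomial over $K$. So $\zeta$ is algebraic over $k$ and is killed by $\Tb$. Hence every element of $V$ vanishes at $\zeta$, which proves the claim.

\smallskip
\emph{We first exclude $\delta=3$.} In that case $W'=-c_1W=0$, so $W$ has no zeros and $\F$ has no invariant hypersurface. Outside an algebraic hypersurface $S$, the projective structure of $\F$ gives an atlas of submersive first integrals with values in $\PP^1$, which differ by M\"obius transformations \cite[Section 2.2]{CLLPT}. These are constant along the leaves, so they extend across the points where $S$ is smooth and transverse to $\F$. The atlas then covers the complement of a set of codimension at least two, and this complement is simply connected. We obtain a global first integral, which is rational by Levi's extension theorem. Its pull-back $u\in K(z)$ satisfies $v(u)=u'a_v$ and $u'\ne0$. Then \eqref{E:dense} gives $V=0$, a contradiction.

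\smallskip
\emph{We next choose an affine structure.} Now $\delta\in\{1,2\}$, so $c_1$ solves $(E_2)$ and $\F$ is transversely affine. Let $\omega_0$ define $\F$. Choose a closed $\omega_1$ with $d\omega_0=\omega_0\wedge\omega_1$, of the form $dg/(ng)$ if possible. Write
\[
\ev^*\omega_0=h\omega,\qquad \ev^*\omega_1+dh/h=\omega'+p\,\omega ,
\]
so that $p$ solves $(E_2)$. We claim that $p=c_1$. If not, $p-c_1$ solves $(E_1)$. By Lemma \ref{L:descent} and our choice of $\omega_1$, we then have $p=u'/(nu)$ for a solution $u$ of $(E_1)$. By Proposition \ref{P:bound}, $\partial+p$ kills $V$. So it equals $P$, and $p=c_1$ after all. Restricting to a general curve $f$, we obtain
\begin{equation}\label{E:curve}
f^*\omega_0=h\,dz,\qquad f^*\omega_1+dh/h=-dW/W .
\end{equation}

\emph{Finally we examine the poles.} Let $H\subset X$ be any irreducible hypersurface, and let $y$ be a submersive local first integral at a general point of $H$. Write $\omega_0=s\,dy$. The form $\omega_1+ds/s$ is closed and proportional to $dy$, so it equals $\mu(y)\,dy$ with $\mu$ meromorphic. If $H$ is not invariant, then $\mu$ is holomorphic, since its poles are leaves contained in $H$. If $H$ is invariant, we work at $f(\zeta)$, where $y\circ f$ is a local coordinate on $\PP^1$. By \eqref{E:curve}, $f^*(\mu\,dy)+dW/W$ is holomorphic at $\zeta$. Since $W(\zeta)=0$, the form $\mu\,dy$ has a simple pole along $H$ with negative integer residue.

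In both cases $\omega_1$ has at most a simple pole along $H$, with integer residue. As $X$ is simply connected, $\exp\int\omega_1$ is a rational function. The closed rational form $(\exp\int\omega_1)\,\omega_0$ defines $\F$. It equals $(\exp\int\mu\,dy)\,dy$ near a general point of $H$, so it does not vanish along any $H$. \qed

\begin{remark}\label{R:tangent}
The standing assumption cannot be dropped. Let $\F_0$ be a foliation on $\PP^2$ without invariant algebraic curves \cite{Jo}. It is not transversely projective, since the argument above would give it a rational first integral. Pull it back to $X=\PP^2\times\PP^1$, and let $M=\PP^2\times\Aut(\PP^1)$ parametrize the fibers of $X\to\PP^2$. Then $\Ftang$ is the pull-back of $\F_0$ to $M$. So $\delta=1$, and the conclusions of Theorems \ref{B} and \ref{C} both fail.
\end{remark}

\section{Foliations of degree three}\label{S:three}

\subsection{Proof of Theorem \ref{A}}
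Let $M$ be the space of parametrized lines in $\PP^3$. A general line is not tangent to $\F$, and it meets any given hypersurface transversely. If $\delta>0$, Theorem \ref{C} gives (1).

Suppose that $\delta=0$. We use the following general fact \cite[Lemma 2.4]{LPT18}: if a very general point lies on a positive-dimensional algebraic subvariety tangent to a foliation, then the foliation is a rational pull-back from a variety of smaller dimension. Write $\F=q^*\F_0$, with $q:\PP^3\dashrightarrow Y$ dominant and $\dim Y$ minimal.

Let $f\in M$ and $z\in\PP^1$ be very general, and let $L$ be the leaf of $\Ftang$ through $f$. As $L$ is algebraic, the closure of $q(\ev(L\times\{z\}))$ is an algebraic subvariety tangent to $\F_0$ through a very general point. By minimality it is a point. So every section of $f^*T_\F$ is tangent to the fibers of $q$. The bundle $f^*T_\F$ has rank $2$ and degree $-1$, so it has a nonzero section $\sigma$. Hence $\dim Y\le2$.

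If $\dim Y=1$ we get (4). If $\dim Y=2$, the fibers of $q$ define a foliation $\mathcal A\subset\F$ by algebraic curves, of some degree $d\ge0$. The line $f$ avoids the singularities of $\mathcal A$, so $\sigma$ is a section of $f^*T_{\mathcal A}=\mathcal O_{\PP^1}(1-d)$. Thus $d\le1$. If $d=1$ we get (2). If $d=0$, the leaves of $\mathcal A$ are the lines through a point, and we get (3). \qed

\begin{thebibliography}{99}

\bibitem{Bo} P. Bonnet, \emph{Minimal invariant varieties and first integrals for algebraic foliations}, Bull. Braz. Math. Soc. 37 (2006), 1--17.

\bibitem{Ca} G. Casale, \emph{Suites de Godbillon--Vey et int\'egrales premi\`eres}, C. R. Math. Acad. Sci. Paris 335 (2002), 1003--1006.

\bibitem{CL96} D. Cerveau and A. Lins Neto, \emph{Irreducible components of the space of holomorphic foliations of degree two in $\mathbb{CP}(n)$, $n\ge3$}, Ann. of Math. 143 (1996), 577--612.

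\bibitem{CL13} D. Cerveau and A. Lins Neto, \emph{A structural theorem for codimension-one foliations on $\PP^n$, $n\ge3$, with an application to degree-three foliations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 1--41.

\bibitem{CLLPT} D. Cerveau, A. Lins Neto, F. Loray, J. V. Pereira and F. Touzet, \emph{Complex codimension one singular foliations and Godbillon--Vey sequences}, Mosc. Math. J. 7 (2007), 21--54.

\bibitem{CLP} R. C. da Costa, R. Lizarbe and J. V. Pereira, \emph{Codimension one foliations of degree three on projective spaces}, arXiv:2102.10608.

\bibitem{CP} G. Cousin and J. V. Pereira, \emph{Transversely affine foliations on projective manifolds}, Math. Res. Lett. 21 (2014), 985--1014.

\bibitem{De70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{De71} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971), 5--57.

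\bibitem{FP} G. Fazoli and J. V. Pereira, \emph{Abelian relations are Liouvillian}, arXiv:2609.21007.

\bibitem{Jo} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LPT16} F. Loray, J. V. Pereira and F. Touzet, \emph{Representations of quasi-projective groups, flat connections and transversely projective foliations}, J. \'Ec. polytech. Math. 3 (2016), 263--308.

\bibitem{LPT18} F. Loray, J. V. Pereira and F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018), 1327--1380.

\bibitem{LPT20} F. Loray, J. V. Pereira and F. Touzet, \emph{Deformation of rational curves along foliations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 1315--1331. We refer to the version arXiv:1712.08330.

\bibitem{Si} M. F. Singer, \emph{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. 333 (1992), 673--688.

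\bibitem{Wi} E. J. Wilczynski, \emph{Projective differential geometry of curves and ruled surfaces}, Teubner, 1906.

\end{thebibliography}

\end{document}
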